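# Exhaustive weakly wandering sets for nonsingular actions of countable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a free ergodic nonsingular action of an arbitrary countable group has no equivalent invariant probability measure if and only if the space is the disjoint union of infinitely many translates of one measurable set. Such sets are then dense in the measure algebra. For a single transformation, the existence of such a set is a theorem of Jones and Krengel [*Adv. Math.* **12** (1974) 275–295]. The proof uses the positive-null decomposition of ultrapowers of the Koopman representation and a random selection argument.

## 1. Introduction

A measurable set is weakly wandering for a group of nonsingular transformations if infinitely many of its translates are pairwise disjoint. It is exhaustive if these translates can be chosen to cover the space. Hajian and Kakutani [5] showed that weakly wandering sets of positive measure are the only obstruction to an equivalent finite invariant measure for one transformation. Hajian and Ito [4] extended this to groups. The associated decomposition into a positive and a null part goes back to Neveu [9]; see also Takahashi [11] and Wang, Roy and Stoev [13].

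Jones and Krengel [7] obtained a much stronger conclusion for one invertible transformation: if it has no absolutely continuous finite invariant measure, then it has an *exhaustive* weakly wandering set. The monograph [2] describes the theory that grew out of this. The measure is essential, since even the Hajian–Kakutani theorem fails in the Borel and Baire category settings (Eigen, Hajian and Nadkarni [3], Tserunyan [12]). For a countable group acting on itself, the question becomes one of exact factorizations, studied by Protasov and Slobodianiuk [10] and Kabenyuk [8]. To our knowledge, the Jones–Krengel theorem has remained open for general actions of noncommutative groups, including free groups and amenable groups.

We prove it here for all free ergodic actions of all countable groups (Theorem 5.1). The proof passes through the abelian case, for which we claim no novelty. We include that case because we need it without ergodicity.

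There are two obstacles. Suppose that the sets $sW$, $s\in S$, are disjoint, with $S$ finite. To cover a new point $x$, one adds a distant element $g$ to $S$ and the point $g^{-1}x$ to $W$. First, distant regions may be almost invariant under $S$. One then expects each step to cover only a proportion of order $|S|^{-2}$ of what remains, and these proportions are summable. Second, the step is blocked if $g^{-1}sg^{-1}x\in W$ for some $s\in S$. This is a measurable form of the square root problem met in [8, 10].

We overcome the first obstacle with a dichotomy. Either some distant translates of the measure have a null component, or there are elements with arbitrarily many distant powers. In both cases we can add many group elements at once. The second obstacle is removed by deleting a small random part of $W$, unless certain equations hold in the group. Those equations produce an abelian subgroup whose action is null.

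Section 2 contains background material. The dichotomy is proved in Section 3, and Section 4 shows how to enlarge a family of disjoint translates. The main theorem is in Section 5, followed by examples in Section 6. Several verifications are deferred to the Appendix.

## 2. Preliminaries on ergodic theory

Throughout, $G$ is a countable group acting by nonsingular transformations on a standard probability space $(X,\mu)$. Relations between sets hold modulo null sets.

### 2.1. Group actions

The action is *free* if each $g\ne1$ fixes only a null set. It is *null* if there is no invariant probability measure absolutely continuous with respect to $\mu$. Any action of an abelian group has a largest set, unique modulo $\mu$, that carries a finite invariant measure equivalent to the restriction of $\mu$ [13, Lemma 2.2]. This set is the *positive part* and its complement is the *null part*.

**Definition 2.1.** A pair $(S,W)$, with $S\subset G$ and $W\subset X$ measurable, is a *packing* if the sets $sW$, $s\in S$, are pairwise disjoint. We call $W$ an *exhaustive weakly wandering set* if there is a packing $(S,W)$ with $S$ infinite and $SW=X$.

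The group acts unitarily on the real space $H=L^2(X,\mu)$ by
$$(gu)(x)=\Big(\frac{d g_*\mu}{d\mu}(x)\Big)^{1/2}u(g^{-1}x).$$
The action on $X$ is null exactly when $H$ has no nonzero invariant vector. We write $\xi\in H$ for the constant function $1$.

**Lemma 2.2.** *For $g\in G$ and measurable $A,B\subset X$, there is a set $Z$ such that $\mu(Z)\le\langle g1_A,1_B\rangle$ and $g(A\setminus Z)\cap(B\setminus Z)=\emptyset$.*

### 2.2. Ultrapowers

A *$G$-lattice* is a real $L^2$-space $K$, over an arbitrary measure, on which $G$ acts by unitary order automorphisms. A *band* is a closed lattice ideal. Its orthogonal complement is a band, and the orthogonal projection onto it is a positive operator. For $\theta\ge0$, let $B(\theta)$ be the smallest invariant band containing $\theta$. Put
$$K_{\rm pos}=\overline{\{u:|u|\le z\text{ for some invariant }z\}},\qquad K_{\rm null}=K_{\rm pos}^{\perp}.$$
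Both are invariant bands.

**Lemma 2.3.** *Let $\varepsilon>0$.*

(i) *If $u\in K_{\rm pos}$, then $\|(u-z)^+\|<\varepsilon$ for some invariant $z\ge0$.*

(ii) *Given finitely many $G$-lattices $K_i$ and vectors $0\le u_i\in(K_i)_{\rm null}$, there is $g\in G$ with $\langle gu_i,u_i\rangle<\varepsilon$ for all $i$.*

(iii) *An equivariant isometric lattice embedding maps the positive part into the positive part.*

Let $\beta G$ be the set of ultrafilters on $G$. A property holds for *$p$-most* $g$ if it holds on a set belonging to $p$. We write $w(p)$ for the image of $p$ under a map $w:G\to G$, and $spt$ for its image under $g\mapsto sgt$. The product $r*p$ is defined by
$$\lim_{g\to r*p}F(g)=\lim_{f\to r}\lim_{a\to p}F(fa).$$
The ultrafilter $p^m$ on $G^m$ is the one given by the iterated limit $\lim_{h_1\to p}\cdots\lim_{h_m\to p}$.

The ultrapower $K^p$ consists of the classes $[u_g]_p$ of bounded families in $K$. It is again an $L^2$-space (see [6]), and is a $G$-lattice under $t[u_g]_p=[tu_g]_p$. We identify $K$ with the constant families. The map
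$$T_p[u_g]_p=[gu_g]_p$$
is a unitary order automorphism of $K^p$; it need not commute with $G$. There are equivariant isometric lattice embeddings
$$K^{w(p)}\to K^p,\quad [u_g]\mapsto[u_{w(g)}],\qquad\quad K^{r*p}\to(K^p)^r,\quad [u_g]\mapsto\big[[u_{fa}]_{a\to p}\big]_{f\to r}.\tag{2.1}$$

We say that $p$ *disperses* an invariant band $B$ if $\lim_{g\to p}\langle gu,v\rangle=0$ for all $u,v\in B$. In that case $gu$ and $g^{-1}u$ tend weakly to zero along $p$ for each $u\in B$. By positivity, $p$ disperses $B(\theta)$ as soon as $\lim_{g\to p}\langle gs\theta,t\theta\rangle=0$ for all $s,t\in G$.

**Lemma 2.4.** *The projection of $[h\xi]_p$ onto any band of $H^p$ has the form $[h1_{N_h}]_p$ for measurable sets $N_h\subset X$.*

## 3. Positive and null parts at infinity

In this section the action is null. For $q\in\beta G$, let $\xi_q=[g\xi]_q\in H^q$, and let $\theta_q$ be the projection of $\xi_q$ onto $(H^q)_{\rm null}$. Define
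$$J=\{p\in\beta G:\ p\text{ disperses }B(\theta_q)\text{ for every }q\in\beta G\}.$$
For principal $q$ we have $B(\theta_q)=H$. Thus every $p\in J$ disperses $H$.

**Lemma 3.1.** *The set $J$ is nonempty. If $p\in J$, then $spt\in J$ and $p*q\in J$ for all $s,t\in G$ and $q\in\beta G$.*

*Proof.* Apply Lemma 2.3(ii) to finite sums of translates of the vectors $\theta_q$. It shows that the sets $\{g:\langle gs\theta_q,t\theta_q\rangle<\varepsilon\}$ have the finite intersection property. Any ultrafilter containing them all lies in $J$.

Translates of $p$ disperse the same invariant bands as $p$. If $p$ disperses $B$ and $u,v\in B$, let $u'\in B$ be the weak limit of $au$ as $a\to q$. Then $\lim_{g\to p*q}\langle gu,v\rangle=\lim_{f\to p}\langle fu',v\rangle=0$. ∎

**Definition 3.2.** A *null direction* is an ultrafilter $p$ together with measurable sets $N_h$, $h\in G$, such that $p$ disperses both $H$ and $B(\theta)$, where $\theta=[h1_{N_h}]_p$. Its *density* $\varphi$ is the weak$^*$ limit of $1_{N_h}$ in $L^\infty(\mu)$ along $p$.

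A *positive word of length $l\ge1$* is a map $w(g)=gs_{l-1}g\cdots s_1g$ with fixed $s_i\in G$.

**Theorem 3.3.** *For a null action, at least one of the following holds.*

(I) *There is a null direction with nonzero density.*

(II) *For every $k$ there is $p\in\beta G$ such that $w(p)$ disperses $H$ for every positive word $w$ of length at most $k$.*

*Proof.* Suppose that $\theta_p\ne0$ for some $p\in J$. By Lemma 2.4, $\theta_p=[h1_{N_h}]_p$. This gives a null direction with $\int\varphi\,d\mu=\|\theta_p\|^2>0$, so (I) holds. From now on assume that $\theta_p=0$ for all $p\in J$.

We first show that, for $p\in J$, $q\in\beta G$ and $K=H^q$,
$$T_pu\in(K^p)_{\rm pos}\qquad\text{for all }u\in B(\theta_q).\tag{3.1}$$
The vectors $u\in K$ with $T_pu\in(K^p)_{\rm pos}$ form a band, so it suffices to consider $u=s\xi_q$ with $s\in G$. Under the embeddings (2.1), $T_p(s\xi_q)$ is the image of $\xi_{(ps)*q}$. This vector lies in the positive part because $(ps)*q\in J$. Lemma 2.3(iii) now gives (3.1).

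Call $p$ *$k$-good* if $w(p)\in J$ for all positive words $w$ of length at most $k$. Elements of $J$ are $1$-good. To obtain (II), it is enough to prove that $r*p$ is $(k+1)$-good whenever $p$ is $k$-good and $r\in J$.

Fix $q$, put $K=H^q$, and take nonnegative $u,v\in B(\theta_q)$. For $\mathbf t=(t_1,\dots,t_{l-1})\in G^{l-1}$, set
$$u_l(\mathbf t)=T_pt_{l-1}T_p\cdots t_1T_pu\in K^p.$$
If $l\le k$, then $u_l(\mathbf t)\in(K^p)_{\rm pos}$. This follows from (2.1) and from (3.1) applied to $w(p)$, where $w$ is the word with constants $t_i$.

We claim that for each $l\le k+1$ and $\varepsilon>0$ there is $y_l\ge0$ in $K^p$ such that
$$\|(u_l(\mathbf t)-y_l)^+\|\le\varepsilon\qquad\text{for all }\mathbf t.\tag{3.2}$$
For $l=1$ take $y_1=T_pu$. Suppose that $l\le k$ and that (3.2) holds with $\varepsilon/2$. Let $P$ be the projection onto $(K^p)_{\rm pos}$. Since $Pu_l(\mathbf t)=u_l(\mathbf t)$, we may replace $y_l$ by $Py_l$. Lemma 2.3(i) then gives an invariant $z\ge0$ with $\|(u_l(\mathbf t)-z)^+\|\le\varepsilon$ for all $\mathbf t$. As $T_pt_lz=T_pz$ for every $t_l$, we can take $y_{l+1}=T_pz$. This proves the claim.

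Now let $w$ be a positive word of length $l\le k+1$, with constants $s_i$. For each $f\in G$,
$$\lim_{a\to p}\langle w(fa)u,v\rangle=\langle u_l(s_1f,\dots,s_{l-1}f),f^{-1}v\rangle\le\langle y_l,f^{-1}v\rangle+\varepsilon\|v\|.$$
As $f\to r$, the vectors $f^{-1}v$ tend weakly to zero in $K$, and hence in $K^p$. Since $\varepsilon$ is arbitrary, $w(r*p)$ disperses $B(\theta_q)$. This holds for every $q$, so $w(r*p)\in J$. ∎

**Lemma 3.4.** *Let $(p,(N_h))$ be a null direction with density $\varphi$, and let $t,t'\in G$. Then $tpt'$, with the sets $N'_{tht'}=t'^{-1}N_h$, is a null direction with density $\varphi\circ t'$.*

*Proof.* Identify $H^{tpt'}$ with $H^p$ by (2.1). The vector associated with the new sets is $t[h(1_{N_h}\cdot t'\xi)]_p$. Truncating the function $t'\xi$ shows that this vector belongs to $B(\theta)$. Finally, $tpt'$ disperses both $H$ and $B(\theta)$. ∎

## 4. Enlarging a packing

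In this section the action is free and null. Fix a packing $(S,W)$ with $1\in S$ and $n=|S|<\infty$, and put $R=X\setminus SW$.

### 4.1. Random selection

Consider distinct elements $g_1,\dots,g_m\in G\setminus S$, a set $Z$ with $\mu(Z)<\delta$, and sets $U_i\subset R$. Write
$$h_i=g_i^{-1},\qquad S'=S\cup\{g_1,\dots,g_m\},\qquad W_0=W\setminus Z,\qquad Y_i=h_iU_i.$$
The points of the sets $Y_i$ are the candidates for addition to $W$.

**Definition 4.1.** These data form an *$(m,\delta)$-scheme* if the $Y_i$ are pairwise disjoint subsets of $Z$ and, for all distinct $s,s'\in S'$ and all $i,j$:

(a) $sW_0\cap s'W_0=\emptyset$;

(b) $sY_i\cap s'W_0=\emptyset$, unless $s\in S$ and $s'=g_i$;

(c) $sY_i\cap s'Y_j=\emptyset$, unless $s,s'\in S$ or $\{s,s'\}=\{g_i,g_j\}$.

The scheme is *unobstructed* if also $SY_i\cap g_iW_0=\emptyset$ for all $i$. It is *generic* if
$$h_ifh_i\ne h_jf'h_j\quad\text{and}\quad h_ifh_j\ne h_jf'h_i\qquad\text{for all }i\ne j\text{ and }f,f'\in S.\tag{4.1}$$
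Its *mass* is $m^{-1}\sum_i\mu(U_i)$.

The next proof uses the alteration method of probabilistic combinatorics [1].

**Proposition 4.2.** *Given $\varepsilon>0$, there are $m\ge1$ and $\delta\in(0,\varepsilon)$ with the following property. Every unobstructed or generic $(m,\delta)$-scheme, of mass $\kappa$, yields a packing $(S',W')$ such that*
$$\mu\big(S(W\setminus W')\big)<\varepsilon,\qquad\mu(W'\setminus W)<\varepsilon,\qquad\mu(R\cap S'W')>\kappa/16-\varepsilon.$$

*Proof.* Choose $\delta<\varepsilon$ so that $\mu(Z)<\delta$ implies $\mu(SZ)<\varepsilon/2$. Choose $m\ge n^2$ so large that $\eta=(n^2/2m)^{1/n}$ satisfies $\sqrt\eta<\varepsilon/2$. After discarding an invariant null set, freeness and (a)–(c) hold pointwise.

Take a countable measurable partition of $X$ such that $x$ and $dx$ lie in different cells whenever $d\ne1$ is a product of at most eight elements of $S'\cup S'^{-1}$. To construct it, enumerate a countable algebra that separates points, and label $x$ by the first set that contains $x$ and none of these points $dx$.

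Let $Y=\bigcup_iY_i$. Call distinct $y,y'\in Y$ *neighbors* if $S'y\cap S'y'\ne\emptyset$. By (c), a point $y\in Y_i$ has at most $n^2$ neighbors in $S^{-1}Sy$. Each of its other neighbors is, for some $j\ne i$, a point of $Y_j$ of the form
$$y'=h_jg_iy\qquad\text{or}\qquad y'=h_ig_jy.\tag{4.2}$$
There are at most $2m$ of these.

*Suppose first that the scheme is generic.* Give each cell a *ticket* with probability $\alpha=1/(4n^2)$ and a *mark* with probability $\eta$, all independently. Points inherit the ticket and mark of their cell. Call $y\in Y_i$ *active* if it has a ticket and all $n$ points of $h_iSy$ are marked. This has probability $\alpha\eta^n=1/(8m)$. Let $V$ be the set of active points with no active neighbor, let $M$ be the set of marked points, and put
$$W'=(W_0\setminus M)\cup V.$$

Then $(S',W')$ is a packing. Translates of $W_0$ are disjoint by (a), and translates of $V$ are disjoint by freeness and the definition of $V$. Suppose that $sy=s'x$ with $s\ne s'$, $y\in V\cap Y_i$ and $x\in W_0$. By (b), $x\in h_iSy$. Thus $x$ is marked and does not belong to $W_0\setminus M$.

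Condition on $y\in Y_i$ being active. A neighbor in $S^{-1}Sy$ is then active with probability at most $\alpha$. For a neighbor $y'$ as in (4.2), the sets $h_iSy$ and $h_jSy'$ are disjoint. Indeed, by freeness, a common point would give $h_ifh_i=h_jf'h_j$ in the first case of (4.2), and $h_ifh_j=h_jf'h_i$ in the second. By the choice of the partition, $y'$ is therefore active with conditional probability $1/(8m)$. Hence
$$\mathbb P(y\in V)\ge\frac1{8m}\Big(1-n^2\alpha-\frac{2m}{8m}\Big)=\frac1{16m}.\tag{4.3}$$

The sets $g_i(V\cap Y_i)$ are pairwise disjoint subsets of $R$. By Fubini's theorem,
$$\mathbb E\,\mu(R\cap S'W')\ge\kappa/16,\qquad\mathbb E\,\mu\big(S(W_0\cap M)\big)=\eta\,\mu(SW_0)\le\eta.$$
By Markov's inequality, some outcome satisfies both $\mu(S(W_0\cap M))\le\sqrt\eta$ and $\mu(R\cap S'W')\ge\kappa/16-\sqrt\eta$. Since $W\setminus W'\subset Z\cup(W_0\cap M)$ and $W'\setminus W\subset Z$, this outcome has the required properties.

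*Suppose now that the scheme is unobstructed.* Use no marks, give tickets with probability $1/(8m)$, and call a point of $Y$ active if it has a ticket. Define $V$ as before. Then $(S',W_0\cup V)$ is a packing. Each point has at most $n^2+2m\le3m$ neighbors, so again $\mathbb P(y\in V)\ge1/(16m)$. The rest of the argument is unchanged. ∎

### 4.2. Construction of schemes

Given $h_1,\dots,h_m\in G$ and measurable sets $N_i$, put $g_i=h_i^{-1}$ and $u_i=1_{N_i}$. Let $s,s'$ range over distinct members of the list formed by $S$ and $g_1,\dots,g_m$. Consider the following *overlaps*:

(A) $\langle s\xi,s'\xi\rangle$, unless $s,s'\in S$; also $\langle h_i\xi,\xi\rangle$, and $\langle h_i\xi,h_j\xi\rangle$ for $i\ne j$;

(B) $\langle sh_iu_i,s'\xi\rangle$, unless one of $s,s'$ is $g_i$ and the other is in $S$;

(C) $\langle sh_iu_i,s'h_ju_j\rangle$, unless $s,s'\in S$ or $\{s,s'\}=\{g_i,g_j\}$.

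Their number is bounded in terms of $n$ and $m$. Apply Lemma 2.2 to each of them and let $Z$ be the union of the resulting sets. This shows that there is $\delta_1=\delta_1(n,m,\delta)\in(0,1)$ such that, if all overlaps are less than $\delta_1$, we obtain an $(m,\delta)$-scheme with
$$U_i=(R\cap N_i)\setminus Z.$$
Here (A) forces the $g_i$ to be distinct and outside $S$. The case $s=g_i$, $s'\in S$ of (b) holds because $U_i\subset R$.

We take $\delta_1$ small enough to allow $nm$ further overlaps. In particular, the scheme can be made unobstructed if also
$$\langle fh_iu_i,g_i\xi\rangle<\delta_1\qquad\text{for all }f\in S,\ i\le m.\tag{4.4}$$

**Lemma 4.3.** *Let $(p,(N_h))$ be a null direction, and take $N_i=N_{h_i}$. Then every overlap in (A)–(C) tends to zero as $(h_1,\dots,h_m)\to p^m$.*

The proof is in the Appendix.

**Lemma 4.4.** *If alternative* (II) *of Theorem 3.3 holds, then for all $m$ and $\delta$ there is an unobstructed $(m,\delta)$-scheme of mass at least $\mu(R)-\delta$.*

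*Proof.* Fix an integer $L>2^m+nm^3\delta_1^{-2}$, and take $p$ from (II) with $k=4L$. We use $N_i=X$ and
$$g_i=b^{e_i},\qquad e_i=e+2^i,$$
where $e\in(2^m,L]$ is chosen below and $b\to p$. Each overlap has the form $\langle\gamma\xi,\xi\rangle$ for a word $\gamma$ in $b$ and elements of $S$.

In (A), (B) and (4.4), up to constant factors at the two ends, $\gamma$ is a nonzero power of $b$ or has the form $b^{-e_j}fb^{-e_i}$. For instance, the exponent $e_l-e_j-e_i$ is negative because $e>2^m$. Thus $\gamma$ or $\gamma^{-1}$ is, up to those factors, a positive word of length at most $4L$. These overlaps tend to zero.

In (C) with $s=g_l$ and $s'=g_{l'}$, the word $\gamma$ is the power of $b$ with exponent $2^j-2^{l'}+2^l-2^i$. Since $l\ne l'$, this exponent vanishes only when $l=i$ and $l'=j$, which is excluded. These overlaps also tend to zero.

The remaining overlaps in (C) have exactly one of $s,s'$ in $S$. Their limits have the form
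$$\big\langle[f^{-1}b^{2^l-2^i}\xi]_p,\ [b^{-e_j}\xi]_p\big\rangle,\qquad f\in S.\tag{4.5}$$
There are at most $nm^2$ unit vectors on the left, and they do not depend on $e$. The vectors $[b^{-c}\xi]_p$, $1\le c\le2L$, are orthonormal. By Bessel's inequality, each vector on the left has inner product at least $\delta_1$ with at most $\delta_1^{-2}$ of them. Hence at most $nm^3\delta_1^{-2}$ values of $e$ make some quantity (4.5) at least $\delta_1$. Choose any other value. Then $p$-most $b$ give the required scheme. ∎

## 5. Exhaustive weakly wandering sets

**Theorem 5.1.** *Let a countable group $G$ act freely and nonsingularly on a standard probability space $(X,\mu)$. Assume that the action is ergodic or that $G$ is abelian. The following are equivalent.*

(i) *There is no invariant probability measure absolutely continuous with respect to $\mu$.*

(ii) *There is an exhaustive weakly wandering set.*

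(iii) *For every measurable $E\subset X$ and every $\varepsilon>0$, there is an exhaustive weakly wandering set $W$ with $\mu(W\triangle E)<\varepsilon$.*

We first show that the equations excluded in (4.1) can be avoided unless an abelian subgroup already has a null action.

**Lemma 5.2.** *Suppose that no abelian subgroup of $G$ acts on $X$ as a null action. Let $p$ disperse $H$, let $S\subset G$ be finite, and let $t'\in G$. Then there is $t\in G$ such that* (4.1) *holds for $(tpt')^m$-most $(h_1,\dots,h_m)$, for every $m$.*

*Proof.* For any $q$ that disperses $H$, consider the subgroup
$$D_q=\{v\in G:\ h\mapsto h^{-1}vh\text{ is constant on a set in }q\}.$$
We claim that no right coset of $D_q$ belongs to $q$.

Suppose that a right coset $E$ does. We construct $k_1,k_2,\ldots\in D_q$ inductively. Given $k_l$ for $l<r$, choose $h\in E$ and then $h'\in E$ so that
$$h^{-1}k_lh=h'^{-1}k_lh'\quad(l<r),\qquad\langle hh'^{-1}\xi,\xi\rangle<1/r.$$
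Then $k_r=hh'^{-1}$ lies in $D_q$ and commutes with the earlier $k_l$. By positivity, $k_r\xi\to0$ weakly. If $z\ge0$ is invariant under all $k_r$, then $\langle\xi,z\rangle=\langle k_r\xi,z\rangle\to0$, so $z=0$. The abelian group generated by the $k_r$ therefore has a null action, contrary to the hypothesis. This proves the claim. In particular, $D_q$ has infinite index.

By symmetry, it is enough to check (4.1) for $i<j$. Let $A$ be the set of $u\in G$ for which $huh$ is constant on a set in $p$. If $u,u'\in A$, then
$$h^{-1}u^{-1}u'h=(huh)^{-1}(hu'h)$$
is also constant on a set in $p$. So $A$ is contained in one left coset of $D_p$. As $D_p$ has infinite index, we can choose $t$ with $t'St\cap A=\emptyset$. Put $q=tpt'$. For $f'\in S$, the map $h\mapsto hf'h$ is not constant on any set in $q$. Hence, for each $h_i$, the first inequality in (4.1) holds for $q$-most $h_j$.

If the second inequality failed for some $f,f'$, then $q$-most $a$ would satisfy $afh=hf'a$ for $q$-most $h$. For such $a$ we have $h^{-1}(af)h=f'a$, so $a\in D_qf^{-1}$. This contradicts the claim. ∎

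**Proposition 5.3.** *Let the action be free and null. Assume one of the following.*

(1) *The action is ergodic, and no abelian subgroup has a null action.*

(2) *$G$ is abelian, and the restriction of $\mu$ to the positive part of the subgroup $G^2=\{g^2:g\in G\}$ is $G^2$-invariant.*

*Then there is a measurable $\Phi:X\to(0,1]$ with the following property. For every packing $(S,W)$ with $S$ finite and $1\in S$, and for all $m$ and $\delta$, there is an unobstructed or generic $(m,\delta)$-scheme of mass at least*
$$\frac12\Big(\int_R\Phi\,d\mu\Big)^2-3\delta,\qquad R=X\setminus SW.$$

*Proof.* *Case* (1). If (II) holds, take $\Phi=1$ and apply Lemma 4.4. Otherwise, Theorem 3.3 gives a null direction $(p,(N_h))$ with density $\varphi\ne0$. Enumerate $G=\{t_1,t_2,\dots\}$ and put
$$\Phi=\sum_r2^{-r}\varphi\circ t_r.$$
By ergodicity, $\Phi>0$ almost everywhere.

Given the packing, choose $t'$ with $\int_R\varphi\circ t'\,d\mu\ge\int_R\Phi\,d\mu$, and choose $t$ by Lemma 5.2. Apply Lemma 4.3 to the null direction $tpt'$ of Lemma 3.4. For $(tpt')^m$-most tuples, all overlaps are less than $\delta_1$, condition (4.1) holds, and $\mu(R\cap N_i)>\int_R\Phi\,d\mu-\delta$ for every $i$. Any such tuple gives a generic scheme of mass at least $\int_R\Phi\,d\mu-2\delta$.

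*Case* (2). Take $\Phi=1$. Let $X_+$ and $X_0$ be the positive and null parts of $G^2$. They are $G$-invariant, since $G$ commutes with $G^2$. Put $R_+=R\cap X_+$ and $R_0=R\cap X_0$.

Apply Lemma 2.3(ii) to $H$ and to $L^2(X_0)$, letting $g$ act on the latter as $g^2$. We obtain an ultrafilter $p$ that disperses $H$ and satisfies $h^2u\to0$ weakly along $p$ for all $u\in L^2(X_0)$. Every translate $tp$ has the same two properties. With $N_h=X$, each $tp$ is a null direction, because commutativity gives $\langle gs\theta,s'\theta\rangle=\langle gs\xi,s'\xi\rangle$ for $\theta=[h\xi]_{tp}$.

For $h\in G$, let
$$F_h=\{x\in R_+:\ h^2fx\notin W\text{ for all }f\in S\}.$$
Let $P$ be the projection of $L^2(X_+)$ onto the $G^2$-invariant vectors. By the mean ergodic theorem, there is a finitely supported probability $\lambda$ on $G$ with
$$\Big\|\sum_t\lambda(t)\,t^21_{R_+}-P1_{R_+}\Big\|<\delta/n.$$
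Since $fW=f^2(f^{-1}W)$, we have $\langle P1_{R_+},1_{f^{-1}W}\rangle=\langle P1_{R_+},1_{fW}\rangle$. Therefore, for every $a\in G$,
$$\begin{aligned}\sum_t\lambda(t)\,\mu(R_+\setminus F_{ta})&\le\sum_{f\in S}\sum_t\lambda(t)\,\langle(ta)^21_{R_+},1_{f^{-1}W}\rangle\\&\le\langle P1_{R_+},1_{SW}\rangle+\delta\\&=\mu(R_+)-\|P1_{R_+}\|^2+\delta.\end{aligned}$$
Also $\|P1_{R_+}\|\ge\mu(R_+)$. Hence, for some $t$, we have $\mu(F_h)>\mu(R_+)^2-2\delta$ for $tp$-most $h$.

Apply Lemma 4.3 to $tp$, and add to the list the overlaps
$$\langle fh_i1_{X_0},g_i\xi\rangle=\langle fh_i^21_{X_0},\xi\rangle,\qquad f\in S,$$
which also tend to zero. In the resulting scheme, shrink $U_i$ to $(R_0\cup F_{h_i})\setminus Z$. The scheme is now unobstructed: on $X_0$ by the added overlaps, and on $X_+$ by the definition of $F_{h_i}$. For $(tp)^m$-most tuples its mass is at least
$$\mu(R_0)+\mu(R_+)^2-3\delta\ge\tfrac12\mu(R)^2-3\delta.\qquad∎$$

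*Proof of Theorem 5.1.* Clearly (iii) implies (ii). A finite invariant measure $\nu\ll\mu$ vanishes on every weakly wandering set, so (ii) implies (i).

Assume (i). If some abelian subgroup has a null action, replace $G$ by that subgroup; this only strengthens (iii). Statement (iii) is unaffected by passing to an equivalent probability measure. We may therefore assume that (1) or (2) of Proposition 5.3 holds. Let $\Phi$ be the function it provides.

Choose $\varepsilon_k>0$ with $\sum_k\varepsilon_k<\varepsilon/2$, and start with $S_1=\{1\}$ and $W_1=E$. Propositions 4.2 and 5.3 give packings $(S_k,W_k)$, with finite sets $S_k\subsetneq S_{k+1}$, such that
$$\mu\big(S_k(W_k\setminus W_{k+1})\big)<\varepsilon_k,\qquad\mu(W_{k+1}\setminus W_k)<\varepsilon_k,\tag{5.1}$$
and such that the sets $R_k=X\setminus S_kW_k$ satisfy
$$\mu(R_{k+1})\le\mu(R_k)-\frac1{32}\Big(\int_{R_k}\Phi\,d\mu\Big)^2+3\varepsilon_k.$$
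Summing over $k$ shows that $\int_{R_k}\Phi\,d\mu\to0$. Since $\Phi>0$, it follows that $\mu(R_k)\to0$.

Let $S=\bigcup_kS_k$ and $W=\liminf_kW_k$. Then $S$ is infinite, $(S,W)$ is a packing, and $\mu(W\triangle E)<\varepsilon$ by (5.1). Moreover,
$$S_k(W_k\setminus W)\subset\bigcup_{l\ge k}S_l(W_l\setminus W_{l+1}).$$
Thus $\mu(X\setminus SW)\le\mu(R_k)+\sum_{l\ge k}\varepsilon_l$ for every $k$, and so $SW=X$. ∎

## 6. Examples

The first two examples show that both alternatives of Theorem 3.3 are needed. The third concerns the hypotheses of Theorem 5.1.

**Example 6.1.** Let $G$ be an infinite torsion group. No single element has a null action, so the theorem for one transformation gives no information. Theorem 5.1 nevertheless applies to every free ergodic null action of $G$. If $G$ has bounded exponent, as the free Burnside groups do, then (II) is impossible. Every null action of such a group therefore satisfies (I).

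**Example 6.2.** Let $G$ be the group of finitely supported permutations of $\mathbb N$. Let it act diagonally on $X=\mathbb N\times\{0,1\}^G$, with the product of a fully supported probability on $\mathbb N$ and the fair Bernoulli measure. This action is free, ergodic and null.

If $p$ disperses $H$, then $h(j)\to\infty$ along $p$ for each $j\in\mathbb N$. Consequently $\|sh\xi-h\xi\|\to0$ for every $s\in G$, so $\xi_p$ is invariant. If $0\le\theta\le\xi_p$ and $\theta\ne0$, then the closed convex hull of $G\theta$ contains a nonzero invariant vector. Hence $B(\theta)$ cannot be dispersed. Thus (I) fails and (II) holds.

**Example 6.3.** Let $\mathbb Z^2$ act on the disjoint union of the sets $\mathbb Z^2/\mathbb Zv$, $v\ne0$, with a fully supported probability measure. All orbits are infinite, so the action is null. Each nonzero element fixes one of the orbits pointwise. Hence no weakly wandering set meets every orbit, and none is exhaustive.

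**Remark 6.4.** Example 6.3 shows that freeness and ergodicity cannot both be dropped. The proof of Theorem 5.1 covers every free action for which some abelian subgroup is null. We do not know whether, for arbitrary groups, either of the two hypotheses suffices alone.

## Appendix: Proofs of auxiliary results

### A.1. Proof of Lemma 2.2

Let $\rho=dg_*\mu/d\mu$ and $I=gA\cap B$, so that $\langle g1_A,1_B\rangle=\int_I\sqrt\rho\,d\mu$. Put
$$Z=(I\cap\{\rho\ge1\})\cup g^{-1}(I\cap\{\rho<1\}).$$
Then $\mu(Z)\le\int_I\min(1,\rho)\,d\mu\le\int_I\sqrt\rho\,d\mu$. If $x\in A$ and $gx\in B$, then one of $x$ and $gx$ lies in $Z$. ∎

### A.2. Proof of Lemma 2.3

Parts (i) and (iii) follow from the definition of $K_{\rm pos}$. For (ii), consider $u=\bigoplus_iu_i$ in $\bigoplus_i(K_i)_{\rm null}$, a space with no nonzero invariant vector. The element of least norm in the closed convex hull of $Gu$ is invariant, and so is zero. Therefore $\inf_g\langle gu,u\rangle\le0$. Each term $\langle gu_i,u_i\rangle$ is nonnegative, which proves (ii). ∎

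### A.3. Proof of Lemma 2.4

Let $\theta$ be the projection. Then $0\le\theta\le\xi_p$ and $\theta\wedge(\xi_p-\theta)=0$. Write $\theta=[v_h]_p$ with $0\le v_h\le h\xi$, and put $E_h=\{v_h>h\xi/2\}$. Pointwise,
$$|v_h-1_{E_h}\cdot h\xi|=v_h\wedge(h\xi-v_h),$$
and the right side tends to zero in norm along $p$. Take $N_h=h^{-1}E_h$. ∎

### A.4. Proof of Lemma 4.3

Let $\theta=[h1_{N_h}]_p$. In the iterated limit, the variable with the largest index is sent to $p$ first. We use the following rule repeatedly: an overlap tends to zero if the largest index among its displayed letters $g_k,h_k$ occurs only once. Indeed, since $0\le u_i\le\xi$, such an overlap is at most $\langle\gamma h_k^{\pm1}\gamma'\xi,\xi\rangle$, where $\gamma$ and $\gamma'$ involve only smaller indices, and $p$ disperses $H$. The rule covers all of (A).

*The overlaps* (B). If neither $s$ nor $s'$ is $g_i$, the rule applies. If $s=g_i$, then $s'=g_k$ with $k\ne i$, and the overlap is at most $\langle\xi,g_k\xi\rangle$, which tends to zero.

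If $s'=g_i$, then $s=g_k$ with $k\ne i$. For $k>i$ the rule applies. For $k<i$, the limit in $h_i$ is $\langle g_k\theta,T_p^{-1}\xi\rangle$. This tends to zero as $h_k\to p$, because $p$ disperses $B(\theta)$.

*The overlaps* (C). By symmetry, assume that $i\le j$. If $s'=g_j$, then $s\ne g_i$, and the overlap is at most $\langle sh_i\xi,\xi\rangle$. If $s=g_i$, then $s'\ne g_j$, and it is at most $\langle\xi,s'h_j\xi\rangle$. The rule applies to both bounds. It also applies if $s$ or $s'$ is $g_k$ with $k>j$.

We may thus assume that $s\ne g_i$, that $s'\ne g_j$, and that $j$ is the largest index present. Three cases remain.

1. If $i=j$, the limit in $h_j$ is $\langle s\theta,s'\theta\rangle$. At least one of $s,s'$ is some $g_k$, and the largest such $k$ occurs once. The limit in $h_k$ is zero, because $p$ disperses $B(\theta)$.

2. If $i<j$ and $s\ne g_j$, the rule applies.

3. If $i<j$ and $s=g_j$, then $s'\ne g_i$, and the limit in $h_j$ is $\langle T_p^{-1}h_iu_i,s'\theta\rangle$. If $s'=g_k$ with $k>i$, this tends to zero as $h_k\to p$. Otherwise it tends to zero as $h_i\to p$, since $0\le h_iu_i\le h_i\xi$ forces $h_iu_i\to0$ weakly. ∎
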